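\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\tB}{\widetilde{\mathcal B}}
\newcommand{\tH}{\widetilde{\mathcal H}}
\newcommand{\one}{\mathbf 1}
\newcommand{\fdem}{\hfill$\Box$}
\newcommand{\sect}[1]{\bigskip{\large\bf #1}\par\nopagebreak}
\newcommand{\subsect}[1]{\medskip{\bf #1}\par\nopagebreak}

\begin{document}

\begin{center}
{\large\bf RATE OF CONVERGENCE IN THE CENTRAL LIMIT THEOREM\\[2pt]
FOR STRONGLY ERGODIC MARKOV CHAINS:\\[2pt]
A PROOF WITHOUT SPECTRAL THEORY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 5mm

{\bf R\'esum\'e.} {\small\it Nous donnons une preuve courte et \'el\'ementaire des deux
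th\'eor\`emes de type Berry--Esseen de L.~Herv\'e pour les cha\^{\i}nes de Markov fortement
ergodiques. Elle ne fait appel \`a aucun th\'eor\`eme de perturbation. Dans le cas stationnaire,
elle remplace la vitesse $n^{-\tau/2}$, $\tau<1$, par $n^{-1/2}$, sans hypoth\`ese
suppl\'ementaire.}

{\bf Abstract.} {\small\it We give a short elementary proof of the two Berry--Esseen type theorems
of L.~Herv\'e for strongly ergodic Markov chains. It uses no perturbation theorem and constructs no
eigenvalue. A scalar recursion shows that the characteristic function of $S_n$ is within $O(|t|)$ of
the Gaussian one, uniformly in $n$. The Doeblin--Fortet inequality turns this into a bound
$Ce^{-cnt^2}$ on the iterates of the Fourier kernels. Cutting the time interval in two then gives
the product of these bounds, which is what the smoothing inequality requires. In the stationary
case this improves the rate from $n^{-\tau/2}$, $\tau<1$, to $n^{-1/2}$, with no additional
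hypothesis.}

\sect{I. INTRODUCTION}

{\it Throughout, $(X_n)_{n\geq0}$ is a Markov chain with values in a measurable space
$(E,\mathcal E)$. Its transition kernel is $Q$, its initial law is $\mu_0$, and $\nu$ is a
probability measure with $\nu Q=\nu$. We fix a real function $\xi\in\LL^1(\nu)$ of mean zero and
study the sums $S_n=\xi(X_1)+\cdots+\xi(X_n)$.}

Herv\'e \cite{H} proved two theorems on the distance from the law of $S_n/\sqrt n$ to its Gaussian
limit, for $\xi$ possibly unbounded and having only a third moment. The first gives the rate
$n^{-\tau/2}$, for every $\tau<1$, when the chain is stationary. The second gives $n^{-1/2}$, and
allows other initial laws, under a further hypothesis involving a second Banach space. We prove
both theorems by a direct argument, which yields $n^{-1/2}$ in the first one too.

The proof in \cite{H} follows the spectral method of Nagaev \cite{N}, for which see \cite{HH}.
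It obtains a leading eigenvalue $\lambda(t)$ of the Fourier kernel from the Keller--Liverani theorem
\cite{KL}, and controls the eigenvectors and the remainder by contour integrals of resolvents. It
then extracts an expansion of $\lambda(t)$ from a martingale estimate adapted from Jan \cite{J}.
The later account of Herv\'e and P\`ene \cite[\S6]{HP} takes the same route and keeps the second
space. Other proofs of the rate $n^{-1/2}$ rely on structure that is not assumed here: Harris
recurrence in \cite{B}, standard perturbation theory on a Banach algebra in \cite{Kl}, a
representation by independent innovations in \cite{Ji}.

Our proof occupies \S IV. Apart from Taylor's formula, H\"older's inequality and the uniform
boundedness principle, the only result it quotes is Esseen's smoothing inequality. The statements
are in \S II, and \S III checks the hypotheses for two standard classes of chains.

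{\bf Notation.} For a Banach space $\cB$, we write $\cB'$ for its dual and $\cL(\cB)$ for its
bounded operators. The constant function equal to $1$ is $\one$, and $\Phi$ is the standard normal
distribution function. The symbols $\P_\mu$, $\E_\mu$ refer to the chain started from the law $\mu$.
The Fourier kernels act by $Q(t)f=Q(e^{it\xi}f)$, $t\in\R$, so that by the Markov property
$$\E_\mu[e^{itS_n}]=\mu(Q(t)^n\one).$$

\sect{II. HYPOTHESES AND STATEMENTS}

Let $(\cB,\|\cdot\|)$ be a Banach space of complex measurable functions on $E$. As in \cite{H}, $Q$
is called {\it $\cB$-geometrically ergodic} when $\one\in\cB$, $\nu\in\cB'$, $Q\in\cL(\cB)$ and, for
some $C$ and some $\kappa_0<1$,
$$\|Q^nf-\nu(f)\one\|\leq C\kappa_0^n\|f\|\qquad(n\geq1,\ f\in\cB).$$
If moreover $\xi\in\cB\subset\LL^2(\nu)$, we may define
$$\breve\xi=\sum_{n\geq0}Q^n\xi\in\cB,\qquad
\sigma^2=\nu(\breve\xi^2)-\nu\big((Q\breve\xi)^2\big),\qquad
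\psi=Q(\breve\xi^2)-(Q\breve\xi)^2-\sigma^2\one,$$
and we have the Poisson equation $\breve\xi-Q\breve\xi=\xi$.

{\bf Hypothesis ($\cH$).} {\it We have $\xi\in\cB\subset\LL^3(\nu)$, and the following hold.

{\bf (H1)} $Q$ is $\cB$-geometrically ergodic.

{\bf (H2)} $\sum_{p\geq0}\|Q^p\psi\|_{\LL^{3/2}(\nu)}<\infty$.

{\bf (H3)} For some $C$, all small $|t|$ and all $f\in\cB$:
$\ \nu(|e^{it\xi}-1|\,|f|)\leq C|t|\,\|f\|$.

{\bf (H4)} For some $C$, some $\kappa<1$ and all small $|t|$, the operator $Q(t)$ belongs to
$\cL(\cB)$ and satisfies the Doeblin--Fortet inequality
$$\|Q(t)^nf\|\leq C\kappa^n\|f\|+C\nu(|f|)\qquad(n\geq1,\ f\in\cB).$$}

{\bf Theorem I.} {\it If ($\cH$) holds and $\sigma^2>0$, then
$$\sup_{x\in\R}\Big|\P_\nu\Big(\frac{S_n}{\sigma\sqrt n}\leq x\Big)-\Phi(x)\Big|=O(n^{-1/2}).$$}

{\bf Hypothesis ($\tH$).} {\it In addition to ($\cH$), there is a Banach space
$(\tB,\|\cdot\|_\sim)$ containing $\cB$ such that $Q$ is $\tB$-geometrically ergodic and, for some
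$C$, all small $|t|$ and all $f\in\cB$,
$$\|Q(t)f-Qf\|_\sim\leq C|t|\,\|f\|.$$}

{\bf Theorem II.} {\it If ($\tH$) holds, $\sigma^2>0$ and $\mu_0\in\tB'$, then
$$\sup_{x\in\R}\Big|\P_{\mu_0}\Big(\frac{S_n}{\sigma\sqrt n}\leq x\Big)-\Phi(x)\Big|=O(n^{-1/2}).$$}

{\bf Remarks.}

1. These statements contain Theorems I and II of \cite{H} (Theorems 2.1 and 2.2 of the journal
version). To our knowledge the rate $n^{-1/2}$ under ($\cH$) alone is new. Independent coin tosses
show that it cannot be improved.

2. In \cite{H}, condition (H4) also bounds the essential spectral radius of $Q(t)$. That bound
serves to apply \cite{KL} and has no role here; within the spectral method, compare the later form
of the perturbation theorem in \cite{L}. We also do not need $\mu_0\in\cB'$, or the continuity of
the maps from $\cB$ and $\tB$ into $\LL^1(\nu)$.

3. The assumption $\xi\in\cB\subset\LL^3(\nu)$ is used only to provide a solution
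$\breve\xi\in\LL^3(\nu)$ of the Poisson equation. Hence the extension to $\xi\notin\cB$ in
\cite[Remark 7]{H} is covered as well.

4. Several ingredients of the proof are borrowed. Proposition IV.1 is \cite[Corollary IV.1]{H},
which rests on \cite{J}. We reprove it using Gordin's martingale \cite{G} and a corrector, as in the
perturbed test function method \cite{Ku}. The idea of using this estimate at times of order $t^{-2}$
comes from \cite[Lemma IV.2]{H}, where it serves to expand $\lambda(t)$. Telescoping in a weak norm
and returning to the strong norm by a Doeblin--Fortet inequality is the mechanism behind \cite{KL}.
The passage from weak to strong contraction is also familiar, at high frequencies, from
Dolgopyat's work \cite{D}.

What we add is the way these ingredients are combined in \S IV.2 and \S IV.3. In the
$\LL^1(\nu)$ norm, we compare $Q(t)^n$ with $Q^n$ only on functions of mean zero. For these the
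telescoping sum is dominated by a geometric series, so the error is $O(|t|)$ for all $n$, in place of
the $O(|t|^\tau)$ given by \cite{KL}. The identity (\ref{split}) then replaces the spectral
decomposition.

\sect{III. EXAMPLES}

The two applications below are known. We include them to show how little remains to be checked. For
iterated Lipschitz maps, ($\tH$) is verified in \cite[\S III.2]{H}, and the compactness argument
given there can now be omitted.

\subsect{III.1. Application to $V$-geometrically ergodic chains}

Let $V\geq1$ be a finite measurable function with $\nu(V)<\infty$. For $0<\alpha\leq1$, let
$\cB_\alpha$ be the space of measurable $f$ with $\|f\|_\alpha=\sup|f|/V^\alpha<\infty$. Assume that
$Q$ is $\cB_1$-geometrically ergodic.

{\bf Corollary III.1.} {\it If $|\xi|^3/V$ is bounded, $\sigma^2>0$ and $\mu_0(V^{2/3})<\infty$,
then the conclusion of Theorem II holds.}

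This is \cite[Corollary III.1]{H}, stated there with $\mu_0(V)<\infty$. Its proof there needs a
theorem of Hennion on essential spectral radii.

{\it Proof.} The variation measure $m=|Q^n(x,\cdot)-\nu|$ has mass at most $2$, and
$m(V)\leq C\kappa_0^nV(x)$. By H\"older's inequality $m(V^\alpha)\leq2^{1-\alpha}m(V)^\alpha$, so $Q$
is $\cB_\alpha$-geometrically ergodic for every $\alpha$. Take $\cB=\cB_{1/3}$ and $\tB=\cB_{2/3}$.
Then $\xi\in\cB\subset\LL^3(\nu)$, (H1) holds, and $\mu_0\in\tB'$. The function $\psi$ has mean zero
and lies in $\tB$, which maps continuously into $\LL^{3/2}(\nu)$; this gives (H2). The bound
$$|e^{it\xi}-1|\,|f|\leq|t|\,\|\xi\|_{1/3}\|f\|_{1/3}V^{2/3}$$
gives (H3) and the inequality in ($\tH$). Finally (H4) follows from
$|Q(t)^nf|\leq Q^n|f|$ and (H1) applied to $|f|$. \fdem

\subsect{III.2. Application to chains with a spectral gap on $\LL^2(\nu)$}

For a stationary chain, the proof in \S IV applies unchanged to spaces of classes of functions
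modulo $\nu$. We thus recover the following result of \cite[Corollary 6.3]{HP}.

{\bf Corollary III.2.} {\it If $Q$ is $\LL^2(\nu)$-geometrically ergodic, $\xi\in\LL^3(\nu)$ and
$\sigma^2>0$, then the conclusion of Theorem I holds.}

{\it Proof.} The operator $f\mapsto Q^nf-\nu(f)\one$ has norm at most $2$ on $\LL^1(\nu)$ and on
$\LL^\infty(\nu)$. By the Riesz--Thorin theorem its norms on $\LL^3(\nu)$ and $\LL^{3/2}(\nu)$ decay
geometrically. This gives (H1) and (H2) for $\cB=\LL^3(\nu)$. H\"older's inequality gives (H3), and
(H4) follows again from $|Q(t)^nf|\leq Q^n|f|$. \fdem

\sect{IV. PROOF OF THE THEOREMS}

We assume ($\cH$) and, after dividing $\xi$ by $\sigma$, that $\sigma=1$. We use a single rate
$\kappa\in(0,1)$ in all the geometric bounds of \S II. With larger constants these bounds also hold
for $n=0$. Fix $\delta\in(0,1]$ so that the hypotheses concerning small $|t|$ hold for
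$|t|\leq\delta$; we shall decrease $\delta$ twice. From now on $0<|t|\leq\delta$, and
$$T=Q(t),\qquad\gamma=e^{-t^2/2},\qquad\varphi_n=\nu(T^n\one)=\E_\nu[e^{itS_n}].$$
The letter $C$ denotes constants that may change from line to line. They do not depend on $t$, on the
time indices, or on the functions $f,g,h$.

\subsect{IV.1. A first bound on the characteristic functions}

{\bf Proposition IV.1.} {\it For all $n\geq0$, we have $|\varphi_n-\gamma^n|\leq C|t|$.}

{\it Proof.} We work under $\P_\nu$, with $\cF_n=\sigma(X_0,\dots,X_n)$. By (H2), the series
$w=\sum_{p\geq0}Q^p\psi$ converges in $\LL^{3/2}(\nu)$, and $w=\psi+Qw$. Put $M_0=0$ and
$$U_n=\breve\xi(X_n)-Q\breve\xi(X_{n-1}),\qquad M_n=U_1+\cdots+U_n,\qquad W_n=w(X_n).$$
The variables $U_n$ are real.\footnote{This is clear if $\cB$ maps continuously into $\LL^1(\nu)$.
In general $h=\operatorname{Im}\breve\xi$ satisfies $Qh=h$ by the Poisson equation, so
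$\E[(\operatorname{Im}U_n)^2]=\nu(h^2)-\nu((Qh)^2)=0$.}
The moments $\E|U_n|^3$ and $\E|W_n|^{3/2}$ are finite and independent of $n$. By H\"older's
inequality and stationarity, so is $\E|U_nW_n|$. The definition of $\psi$ says that
$\E[U_n^2\mid\cF_{n-1}]=1+\psi(X_{n-1})$. Hence
\begin{equation}\label{cond}
\E[U_n\mid\cF_{n-1}]=0,\qquad\E[U_n^2+W_n\mid\cF_{n-1}]=1+W_{n-1}.
\end{equation}
Let $s=t^2/2$. Taylor's formula gives
\begin{align*}
e^{itU_n}(1-sW_n)&=1+itU_n-s(U_n^2+W_n)+R_n,&|R_n|&\leq|t|^3\big(|U_n|^3+|U_nW_n|\big),\\
\gamma\,(1-sW_{n-1})&=1-s(1+W_{n-1})+R_n',&|R_n'|&\leq t^4\big(1+|W_{n-1}|\big).
\end{align*}
By (\ref{cond}), the two right-hand sides have the same conditional expectation given $\cF_{n-1}$,
except for the remainders. So the numbers $b_n=\E[e^{itM_n}(1-sW_n)]$ satisfy
$$|b_n-\gamma b_{n-1}|=\big|\E[e^{itM_{n-1}}(R_n-R_n')]\big|\leq C|t|^3.$$
Since $1-\gamma\geq t^2/4$, iteration yields
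$|b_n-\gamma^nb_0|\leq C|t|^3/(1-\gamma)\leq C|t|$.

By the Poisson equation, $S_n=M_n+Q\breve\xi(X_0)-Q\breve\xi(X_n)$. Therefore
$$|\varphi_n-b_n|\leq2|t|\,\nu(|Q\breve\xi|)+s\,\nu(|w|)\leq C|t|\qquad(n\geq0).$$
In particular $|1-b_0|\leq C|t|$, and the proposition follows. \fdem

\subsect{IV.2. Decay of the iterates of the Fourier kernels}

{\bf Proposition IV.2.} {\it If $\delta$ is small enough, there is $c\in(0,\frac12)$, independent of
$t$, such that for all $n\geq0$ and $f\in\cB$:

{\bf (a)} $\ |\nu(T^nf)-\gamma^n\nu(f)|\leq C|t|\,\|f\|$;

{\bf (b)} $\ \|T^nf\|\leq Ce^{-cnt^2}\|f\|$.}

{\it Proof of (a).} Let $g\in\cB$ have mean zero, and write
$$T^ng-Q^ng=\sum_{j=0}^{n-1}T^{n-1-j}(T-Q)Q^jg.$$
For $h\in\cB$, the invariance of $\nu$ gives $\nu(|Th|)\leq\nu(|h|)$. Together with (H3), it also
gives $\nu(|(T-Q)h|)\leq\nu(|e^{it\xi}-1|\,|h|)\leq C|t|\,\|h\|$. Hence, by (H1),
\begin{equation}\label{weak}
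\nu(|T^ng-Q^ng|)\leq C|t|\sum_{j\geq0}\|Q^jg\|\leq C|t|\,\|g\|.
\end{equation}
As $\nu(Q^ng)=0$, this proves (a) for functions of mean zero. For $f=\one$, (a) is
Proposition~IV.1. The general case follows by writing $f=\nu(f)\one+g$, since $\nu\in\cB'$.

{\it Proof of (b).} By (H4), $\sup_{n,t}\|T^nf\|<\infty$ for each $f\in\cB$. So, by the uniform
boundedness principle,
\begin{equation}\label{bdd}
\|T^n\|\leq C.
\end{equation}
Let again $\nu(g)=0$. We apply (H4) to the function $T^ng-Q^ng$, whose norm is at most $C\|g\|$.
With (\ref{weak}), (\ref{bdd}) and (H1), we obtain
$$\|T^{2n}g\|\leq\|T^n(T^ng-Q^ng)\|+\|T^nQ^ng\|\leq C(\kappa^n+|t|)\,\|g\|.$$
Now let $f\in\cB$, and decompose $T^nf=a\one+g$ with $a=\nu(T^nf)$. Then
$|a|\leq C(\gamma^n+|t|)\|f\|$ by~(a), while $\nu(g)=0$ and $\|g\|\leq C\|f\|$ by (\ref{bdd}).
Applying $T^{2n}$ to both terms, we find a constant $C_0$ such that
$$\|T^{3n}\|\leq C_0(\gamma^n+\kappa^n+|t|)\qquad(n\geq0).$$
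Choose $L\geq1$ with $C_0(e^{-L/2}+\kappa^L)\leq\frac14$, and decrease $\delta$ so that
$C_0\delta\leq\frac14$. The integer $m=3\lceil L/t^2\rceil$ then satisfies $\|T^m\|\leq\frac12$ and
$m\leq6L/t^2$. By (\ref{bdd}),
$$\|T^n\|\leq C\,2^{-\lfloor n/m\rfloor}\leq2C\,2^{-nt^2/(6L)}.$$
This is (b), with $c=(\ln2)/(6L)$. \fdem

\subsect{IV.3. Proof of Theorem I}

Write $n=p+q$ with integers $p,q\geq(n-1)/2$, and put $f=T^q\one$. Then $\nu(f)=\varphi_q$ and
$\nu(T^pf)=\varphi_n$, so
\begin{equation}\label{split}
\varphi_n-\gamma^n=\big(\nu(T^pf)-\gamma^p\nu(f)\big)+\gamma^p(\varphi_q-\gamma^q).
\end{equation}
By Proposition IV.2, the first term has modulus at most $C|t|\,\|f\|\leq C|t|e^{-cqt^2}$. By
Proposition~IV.1, the second has modulus at most $C|t|e^{-pt^2/2}$. Since $c<\frac12$ and
$|t|\leq1$, we get
\begin{equation}\label{main}
\big|\E_\nu[e^{itS_n}]-e^{-nt^2/2}\big|\leq C|t|\,e^{-cnt^2/2}.
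\end{equation}
Esseen's smoothing inequality \cite[Chapter V, \S1]{P} states that there is an absolute constant
$K$ such that, for every real random variable $Z$ and every $A>0$,
$$\sup_{x\in\R}|\P(Z\leq x)-\Phi(x)|\leq
K\int_{-A}^{A}\big|\E[e^{iuZ}]-e^{-u^2/2}\big|\,\frac{du}{|u|}+\frac KA.$$
Take $Z=S_n/\sqrt n$ and $A=\delta\sqrt n$. By (\ref{main}) with $t=u/\sqrt n$, the right-hand side
is at most
$$\frac C{\sqrt n}\int_\R e^{-cu^2/2}\,du+\frac K{\delta\sqrt n}=O(n^{-1/2}).$$
This proves Theorem I. \fdem

\subsect{IV.4. Proof of Theorem II}

It suffices to prove (\ref{main}) with $\E_{\mu_0}$ in place of $\E_\nu$. Since $Q$ is
$\tB$-geometrically ergodic and $\mu_0\in\tB'$, we have for $h\in\tB$
$$|(\mu_0-\nu)(Q^jh)|=\big|\mu_0\big(Q^jh-\nu(h)\one\big)\big|\leq C\kappa^j\|h\|_\sim.$$
We now telescope in the opposite order:
$$T^n\one-\one=\sum_{j=0}^{n-1}Q^jh_j,\qquad h_j=(T-Q)T^{n-1-j}\one.$$
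By ($\tH$) and Proposition IV.2(b), $\|h_j\|_\sim\leq C|t|e^{-c(n-1-j)t^2}$. Decrease $\delta$ so
that $\kappa e^{c\delta^2}<1$. Applying $\mu_0-\nu$, which vanishes on $\one$, we obtain
$$\big|\E_{\mu_0}[e^{itS_n}]-\E_\nu[e^{itS_n}]\big|
\leq C|t|\,e^{-c(n-1)t^2}\sum_{j\geq0}\big(\kappa e^{c\delta^2}\big)^j\leq C|t|\,e^{-cnt^2}.$$
Thus (\ref{main}) holds for the initial law $\mu_0$, and the smoothing inequality concludes the
proof as in \S IV.3. \fdem

\end{document}
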